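\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Parabolic single layer potentials]{A short proof of the boundedness of single layer potentials for divergence form parabolic equations with complex coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\partial_t-\dv A\nabla$ be a parabolic operator in $\R^{n+2}_+$ whose bounded, complex, elliptic coefficients depend neither on time nor on the transversal variable, and assume De Giorgi--Moser--Nash estimates. Castro, Nystr\"om and Sande derived the $L^2$ bounds for its single layer potential from two a priori estimates, which they verified for real symmetric $A$. We prove the bounds and the two a priori estimates together, for complex $A$. An isometry in the time variable turns the parabolic potential into an elliptic one in one more variable. The elliptic estimates are then proved in full, by a Taylor expansion and a comparison argument for the heat semigroup. We quote no form of the Kato square root theorem, and we use no dyadic cubes, stopping times or singular integrals.

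\medskip\noindent
\emph{Mathematics Subject Classification:} 35K20, 31B10, 42B25.

\noindent
\emph{Keywords and phrases:} parabolic operator, complex coefficients, layer potentials, square functions, local Tb-theorem.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

This paper gives a short proof of the estimates obtained by Castro, Nystr\"om and Sande \cite{CNS} for single layer potentials of the equation
\[
\cH u:=(\partial_t+\cL)u=0,\qquad \cL:=-\dv A\nabla,
\]
where $(X,t)\in\R^{n+1}\times\R$ and $n\ge1$. The measurable complex matrix $A$ satisfies, for some $\Lambda\ge1$ and all $\xi,\zeta\in\C^{n+1}$,
\begin{equation}\label{ell}
\re (A\xi\cdot\bar\xi)\ge\Lambda^{-1}|\xi|^2,\qquad |A\xi\cdot\zeta|\le\Lambda|\xi||\zeta|,
\end{equation}
and
\begin{equation}\label{indep}
A=A(x_1,\dots,x_n).
\end{equation}
To solve the Dirichlet, Neumann and Regularity problems by layer potentials one needs both boundedness and invertibility. As in \cite{CNS}, only boundedness is treated here.

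\subsection{Notation}
Put $\lambda=x_{n+1}$, $\R^{n+2}_+=\{(x,t,\lambda):\lambda>0\}$ and $\nabla_{||}=\nabla_x$. We write $\|\cdot\|_2$ for the $L^2$ norm on a slice $\lambda=\text{const}$, and
\[
|||F|||^2:=\int_0^\infty\|F(\lambda)\|_2^2\,\frac{d\lambda}{\lambda}.
\]
The parabolic norm $\|(x,t)\|\approx|x|+|t|^{1/2}$ is the positive root $\rho$ of $t^2\rho^{-4}+|x|^2\rho^{-2}=1$. The operators $\mathbb D$, $D^t_{1/2}$ and $H_t$ have Fourier multipliers $\|(\xi,\tau)\|$, $|\tau|^{1/2}$ and $i\operatorname{sgn}\tau$. By Plancherel's theorem,
\begin{equation}\label{Dnorm}
\|\mathbb Df\|_2\approx\|\nabla_{||}f\|_2+\|H_tD^t_{1/2}f\|_2 .
\end{equation}

\subsection{Non-tangential maximal functions}
Let $Q_\lambda(x,t)=\{(x',t'):|x_i'-x_i|<\lambda,\ |t'-t|<\lambda^2\}$ and $W_\lambda(x,t)=Q_\lambda(x,t)\times(\lambda/2,3\lambda/2)$. Taking suprema over the cone $\|(x-x_0,t-t_0)\|<\lambda$, define
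\[
N_*(F)(x_0,t_0):=\sup|F(x,t,\lambda)|,\qquad
\tilde N_*(F)(x_0,t_0):=\sup\Big(\fint_{W_\lambda(x,t)}|F|^2\Big)^{1/2}.
\]

\subsection{Single layer potentials}
Assume that $\cH$ and $\cH^*=-\partial_t+\cL^*$ satisfy the De Giorgi--Moser--Nash estimates of Section \ref{dgmn}. Then $e^{-t\cL}$ has a continuous kernel with
\begin{equation}\label{gauss}
|K_t(X,Y)|\le c\,t^{-(n+1)/2}e^{-|X-Y|^2/(ct)},
\end{equation}
see \cite[Chapter 1]{AT}. The single layer potential is
\[
\cS^{\cH}_\lambda f(x,t):=\int_{-\infty}^t\int_{\R^n}K_{t-t'}\big((x,\lambda),(x',0)\big)f(x',t')\,dx'dt'.
\]
The potential $\cS^{\cH^*}_\lambda$ is obtained by replacing $A$ with $A^*$ and reversing time. By \eqref{gauss} and the Cauchy--Schwarz inequality,
\begin{equation}\label{sup}
\|\cS^{\cH}_\lambda f\|_\infty\le c|\lambda|^{-n/2}\|f\|_2 .
\end{equation}
Derivatives of the potential are taken in the sense of distributions. This includes $\mathbb D$ and $H_tD^t_{1/2}$, since these operators map test functions into $L^1$.

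\subsection{Statement of main results}

\begin{theorem}\label{main}
Assume \eqref{ell}, \eqref{indep}, and the De Giorgi--Moser--Nash estimates for $\cH$ and $\cH^*$. Let $\cS_\lambda$ be $\cS_\lambda^{\cH}$ or $\cS_\lambda^{\cH^*}$. Then, for all $f\in L^2(\R^{n+1},\C)$,
\begin{equation}\label{apriori}
\sup_{\lambda>0}\|\partial_\lambda\cS_\lambda f\|_2+|||\lambda\partial_\lambda^2\cS_\lambda f|||\le c\|f\|_2,
\end{equation}
and
\begin{equation}\label{bounds}
\begin{aligned}
(i)&\quad \|N_*(\partial_\lambda\cS_\lambda f)\|_2\le c\|f\|_2,\\
(ii)&\quad \sup_{\lambda>0}\|\mathbb D\cS_\lambda f\|_2\le c\|f\|_2,\\
(iii)&\quad \|\tilde N_*(\nabla_{||}\cS_\lambda f)\|_2\le c\|f\|_2,\\
(iv)&\quad \|\tilde N_*(H_tD^t_{1/2}\cS_\lambda f)\|_2\le c\|f\|_2.
\end{aligned}
\end{equation}
The constant $c$ depends only on $n$ and $\Lambda$, and in $(i)$ also on the De Giorgi--Moser--Nash constants.
\end{theorem}

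\begin{theorem}\label{real}
If $A$ is real and symmetric and satisfies \eqref{ell}, \eqref{indep}, then \eqref{apriori} and \eqref{bounds} hold with $c=c(n,\Lambda)$.
\end{theorem}

\begin{theorem}\label{poisson}
For $A$ as in Theorem \ref{real}, the parabolic measure of $\R^{n+2}_+$ with pole $(x,t,\lambda)$ has a density $k$ with respect to Lebesgue measure, and $\|k\|_2^2\le c(n,\Lambda)\lambda^{-n-2}$. In particular, $\int_Qk^2\le c|Q|^{-1}$ when the pole lies at height $l(Q)$ above the center of a parabolic cube $Q$ of size $l(Q)$.
\end{theorem}

\begin{remark}
The main theorem of \cite{CNS} asserts that \eqref{apriori} implies \eqref{bounds}, so it is contained in Theorem \ref{main}. Theorems \ref{real} and \ref{poisson} are the other two results of \cite{CNS}. There the third is needed for the second. Here it is not used, and we prove it only for completeness.
\end{remark}

The statements above are known, and our contribution is the proof. The argument in \cite{CNS} follows the elliptic scheme of \cite{AAAHK}. It rests on Nystr\"om's parabolic Kato estimates \cite{N}, on Calder\'on--Zygmund theory, and on separate estimates for half-order time derivatives. The closest later work is that of Auscher, Egert and Nystr\"om \cite{AEN}. Their first order theory makes the hypothesis \eqref{apriori} unnecessary, and it also covers time-dependent coefficients, which our method does not. It requires a Tb argument for a non-local, non-self-adjoint Dirac operator, as well as new reverse H\"older inequalities. None of these tools is needed below.

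Several ideas are borrowed. Trading a spectral parameter for an extra variable is Agmon's device \cite{Ag}, and the rotation that restores ellipticity is a form of Kaplan's hidden coercivity \cite{Ka}. Other passages from elliptic to parabolic estimates appear in \cite{CRS,O}. The first order form of an elliptic equation is taken from \cite{AAM1}, and its use for layer potentials from Ros\'en \cite{R}.

The elliptic square function estimate, Theorem \ref{quad} below, is due to Axelsson, Keith and McIntosh \cite{AKM} and extends the solution of the Kato problem \cite{AHLMT}. The simplest earlier proof known to us is in \cite{AAM2}. We keep its outline, essentially its test functions, and the decomposition into cones that originates in \cite{HLM}. We replace its dyadic principal part approximation by an affine approximation in the spirit of Dorronsoro \cite{Do}, and its stopping time argument by an induction along the heat flow. The last step of that argument is the Bellman function proof of Carleson's embedding \cite{NT}, run with heat extensions as in \cite{PV}. The proof of Theorem \ref{poisson} is a Rellich argument, compare \cite{JK}, carried out with translations as in \cite{Sa}.

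We have not seen elsewhere the induction in Theorem \ref{tb}, or the transfer of non-tangential estimates through \eqref{decomp}.

\subsection{Proofs and organization of the paper}
Section \ref{prel} records the standard facts that we quote. The only substantial operator theory among them is McIntosh's abstract Hilbert space theorem. In Section \ref{res} we approximate the resolvent of a first order operator by a multiplication operator composed with the heat semigroup. This one approximation is used twice: for the square function estimate in Section \ref{sq}, and for all three non-tangential estimates in Section \ref{pf}, where Theorem \ref{main} is proved. Section \ref{last} proves Theorems \ref{real} and \ref{poisson}.

\section{Preliminaries}\label{prel}

\subsection{De Giorgi--Moser--Nash estimates}\label{dgmn}
We mean the following. Whenever $u$ is a weak solution in $2\tilde Q$, where $\tilde Q\subset\R^{n+2}$ is a parabolic cube,
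\begin{equation}\label{moser}
\sup_{\tilde Q}|u|\le c\Big(\fint_{2\tilde Q}|u|^2\Big)^{1/2},
\end{equation}
and the right-hand side also bounds a scale-invariant H\"older seminorm of $u$ on $\tilde Q$. For real $A$ these estimates hold with constants depending only on $n$ and $\Lambda$ \cite{Mo}.

\subsection{First order operators}
Write vectors in $\C^{1+d}$ as $m=(m_\perp,m_{||})$. On $L^2=L^2(\R^d,\C^{1+d})$ consider the self-adjoint operator
\[
Dv:=(\dv v_{||},\,-\nabla v_\perp)
\]
with maximal domain, and let $\cR$ be the closure of its range. Every $h$ in the range can be written $h=Dv$ with $v\in H^1$ and $|\hat h(\xi)|=|\xi||\hat v(\xi)|$.

Let $B$ be a measurable matrix function on $\R^d$ with
\begin{equation}\label{accr}
|B|\le\Lambda_1,\qquad\re(Bm\cdot\bar m)\ge\Lambda_1^{-1}|m|^2 .
\end{equation}
Until the end of Section \ref{sq}, implicit constants depend only on $d$ and $\Lambda_1$. Put
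\begin{gather*}
T:=DB,\qquad R_r:=(1+irT)^{-1},\qquad P_r:=e^{r^2\Delta},\\
Q_r:=R_r-R_{-r}=-2irR_rR_{-r}T .
\end{gather*}
We use two facts from operator theory. Both hold for any self-adjoint $D$ and any bounded, strictly accretive $B$ on a Hilbert space.

\smallskip\noindent
(F1) \cite[Proposition 3.1]{AAM2}, applied to the similar operator $BD$. For some $\omega<\pi/2$, the spectrum of $T$ lies in the closed double sector $\Sigma_\omega$ of half-angle $\omega$ about $\R$, and $\|(z-T)^{-1}\|\lesssim1/\operatorname{dist}(z,\Sigma_\omega)$. In particular, $\|R_r\|\lesssim1$. Moreover, $L^2=\ker T\oplus\cR$ with bounded projections.

\smallskip\noindent
(F2) McIntosh's theorem \cite{Mc,ADM}. Suppose that $|||Q_rh|||\lesssim\|h\|_2$ on $L^2$, and that the same holds with $T^*$ in place of $T$. Fix $\omega<\omega'<\pi/2$. Then $\psi\mapsto\psi(T)$ is a bounded homomorphism from the bounded holomorphic functions on the interior of $\Sigma_{\omega'}$ to the bounded operators on $\cR$. It takes bounded, locally uniformly convergent sequences to strongly convergent ones. If $|\psi(z)|\lesssim\min(|z|,|z|^{-1})$, then $|||\psi(rT)h|||\lesssim\|h\|_2$ on $\cR$.

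\section{Off-diagonal estimates and approximation of resolvents}\label{res}

For $y\in\R^d$, $r>0$ and a small $\alpha>0$, to be fixed in the next lemma, let
\[
\|g\|_{y,r}^2:=r^{-d}\int_{\R^d}|g(z)|^2e^{-2\alpha|z-y|/r}\,dz .
\]
Finiteness of this norm does not depend on $y$, and $\int\|g\|^2_{y,r}\,dy=c_0^2\|g\|_2^2$ with $c_0=c_0(d,\alpha)>0$.

\begin{lemma}\label{off}
If $\alpha=\alpha(d,\Lambda_1)$ is small, then $R_{\pm r}$ extends by continuity to all $g$ with $\|g\|_{y,r}<\infty$, and
\[
\|R_{\pm r}g\|_{y,r}\lesssim\|g\|_{y,r},\qquad
\|R_{\pm r}Dv\|_{y,r}\lesssim r^{-1}\|v\|_{y,r},
\]
the latter whenever $v$ and $Dv$ have finite norm.
\end{lemma}

\begin{proof}
Let $g\in L^2$, $u=R_{\pm r}g$ and $\phi(z)=e^{-\alpha|z-y|/r}$. Then
\[
(1\pm irT)(\phi u)=\phi g\pm ir[D,\phi]Bu,
\]
and $[D,\phi]$ is multiplication by a matrix of norm at most $\alpha\phi/r$. Hence $\|\phi u\|_2\lesssim\|\phi g\|_2+\alpha\|\phi u\|_2$, and the last term can be absorbed. The second estimate follows from the first and the identity $\pm irR_{\pm r}Dv=(1-R_{\pm r})B^{-1}v$. This identity holds on the domain of $D$, and extends to the stated $v$ by cutting off.
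\end{proof}

In particular $R_{\pm r}$ acts on constant vectors $m$. Define matrix functions $\gamma_{\pm r}$ by $\gamma_{\pm r}m:=R_{\pm r}m$, so that
\begin{equation}\label{gam}
\|\gamma_{\pm r}\|_{y,r}\lesssim1 .
\end{equation}
Errors will be measured by
\[
e_r(h):=\int_{\R^d}\min\big(r|\xi|,(r|\xi|)^{-1}\big)^2|\hat h(\xi)|^2\,d\xi .
\]
For every $a>0$ we have
\begin{equation}\label{err}
\sum_{j\in\mathbb Z}e_{2^ja}(h)+\int_0^\infty e_r(h)\,\frac{dr}r\lesssim\|h\|_2^2 .
\end{equation}

\begin{lemma}\label{taylor}
Let $h\in\cR$ and $r>0$. Then
\begin{align*}
(i)&\quad\int_{\R^d}\big\|R_{\pm r}h-\gamma_{\pm r}(\cdot)P_rh(y)\big\|_{y,r}^2\,dy\lesssim e_r(h),\\
(ii)&\quad\|R_rh-\gamma_rP_rh\|_2^2\lesssim e_r(h).
\end{align*}
\end{lemma}

\begin{proof}
By density we may take $h=Dv$ with $|\hat h|=|\xi||\hat v|$. Let $\ell_y$ be the first order Taylor polynomial of $P_rv$ at $y$. Then $D\ell_y$ is the constant $P_rh(y)$. By Lemma \ref{off}, the integrand in $(i)$ equals
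\[
\|R_{\pm r}D(v-\ell_y)\|^2_{y,r}\lesssim r^{-2}\int_{\R^d}|(v-\ell_y)(y+rz)|^2e^{-2\alpha|z|}\,dz .
\]
For fixed $z$, the function $y\mapsto(v-\ell_y)(y+rz)$ is obtained from $v$ by the Fourier multiplier
\[
e^{irz\cdot\xi}-e^{-r^2|\xi|^2}(1+irz\cdot\xi),
\]
whose modulus is $\lesssim(1+|z|)^2\min(r^2|\xi|^2,1)$. Plancherel's theorem gives $(i)$.

For $(ii)$, write $\nabla P_rh=e^{3r^2\Delta/4}\nabla P_{r/2}h$. Comparing Gaussian kernels, we get
\[
|P_rh(z)-P_rh(y)|\lesssim P_r\big(|r\nabla P_{r/2}h|\big)(y)\qquad\text{if }|z-y|<r .
\]
Average $|R_rh-\gamma_rP_rh|^2$ over the ball $|z-y|<r$ and integrate in $y$. By $(i)$ and \eqref{gam}, the result is $\lesssim e_r(h)+\|r\nabla P_{r/2}h\|_2^2\lesssim e_r(h)$.
\end{proof}

\section{Square functions and a local Tb-theorem}\label{sq}

This section proves the following two results. For a matrix, $|\cdot|$ is the operator norm.

\begin{theorem}\label{tb}
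Let $r_j=2^ja$, $j\in\mathbb Z$, with $a>0$, and let $\kappa\ge1$. Let $\theta_j:\R^d\to\C^{N\times N}$ be continuous, with $|\theta_j|\le\kappa$. Suppose that for every $k\in\mathbb Z$, $y\in\R^d$ and unit vector $w\in\C^N$ there is $b\in L^2(\R^d,\C^N)$ such that
\begin{equation}\label{test}
\|b\|_2^2\le\kappa r_k^d,\qquad
\sum_{j<k}\|\theta_jP_{r_j}b\|_2^2\le\kappa r_k^d,\qquad
|P_{r_k}b(y)-w|\le\tfrac12 .
\end{equation}
Then $\sum_j\|\theta_jP_{r_j}h\|_2^2\le c(N,\kappa)\|h\|_2^2$ for all $h\in L^2(\R^d,\C^N)$.
\end{theorem}

\begin{theorem}\label{quad}
For all $h\in L^2$ we have $|||Q_rh|||\lesssim\|h\|_2$, and the same holds with $T^*$ in place of $T$. Hence the conclusions of {\rm (F2)} hold.
\end{theorem}

\subsection{Proof of Theorem \ref{tb}}
Put $\nu=(16\kappa)^{-1/2}$ and fix a unit vector $w$. Let $E_j$ be the closed set of points $z$ at which $|\theta_j(z)e|=|\theta_j(z)|$ for some unit vector $e$ with $|e-w|\le\nu$. Let $\mu_j=|\theta_j|^21_{E_j}$. Finitely many balls of radius $\nu$ cover the unit sphere. It therefore suffices to bound $\sum_{j=j_0}^{j_1}\int\mu_j|P_{r_j}h|^2$, uniformly in $w$, $j_0$ and $j_1$.

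Let $\Pi_j=e^{3r_j^2\Delta}$, so that $P_{r_{j+1}}=\Pi_jP_{r_j}$. Define
\[
V_{j_0}:=0,\qquad V_{j+1}:=\Pi_j(V_j+\mu_j),\qquad
M:=\max_{j_0\le j\le j_1}\ \sup_{\R^d}\,(V_j+\mu_j)<\infty .
\]

\smallskip\noindent
\emph{Step 1: a bound for $M$.} The function
\[
\varphi(m):=\re(m\cdot\bar w)-\frac14-\frac{|m|^2}{8\kappa}
\]
is concave, and $\varphi\le2\kappa$. We claim that
\begin{equation}\label{cone}
\varphi(m)>0\quad\Longrightarrow\quad\mu_j(z)\le64\,|\theta_j(z)m|^2\ \text{ for all }z .
\end{equation}
Indeed, if $z\in E_j$, then $e$ is an eigenvector for the largest eigenvalue of $\theta_j(z)^*\theta_j(z)$. Thus $|\theta_j(z)m|\ge|\theta_j(z)||m\cdot\bar e|$, while
\[
|m\cdot\bar e|\ge\frac14+\frac{|m|^2}{8\kappa}-\nu|m|\ge\frac14-2\kappa\nu^2=\frac18 .
\]

Fix $j_0\le k\le j_1$ and $y\in\R^d$, and take $b$ as in \eqref{test}. Set
\begin{gather*}
g_j:=64|\theta_jP_{r_j}b|^2,\qquad W_{j_0}:=0,\qquad W_{j+1}:=\Pi_j(W_j+g_j),\\
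Z_j:=(2\kappa)^{-1}P_{r_j}(\varphi(b)).
\end{gather*}
Then $Z_j\le1$ and $Z_{j+1}=\Pi_jZ_j$. By Jensen's inequality, $2\kappa Z_j\le\varphi(P_{r_j}b)$. So \eqref{cone} gives $\mu_j\le g_j$ wherever $Z_j>0$. We prove by induction that
\begin{equation}\label{comp}
V_j\le W_j+M(1-Z_j),\qquad j_0\le j\le k .
\end{equation}
This is clear for $j=j_0$. If it holds for some $j<k$, then
\[
V_j+\mu_j\le W_j+g_j+M(1-Z_j).
\]
Where $Z_j>0$ this follows from $\mu_j\le g_j$, and where $Z_j\le0$ it follows from the definition of $M$. Applying $\Pi_j$ gives \eqref{comp} for $j+1$.

Now evaluate \eqref{comp} at $j=k$ and at the point $y$. We have $W_k=\sum_{j_0\le j<k}e^{(r_k^2-r_j^2)\Delta}g_j$. The kernels in this sum, and that of $P_{r_k}$, are at most $r_k^{-d}$. So \eqref{test} gives
\[
W_k(y)\le64\kappa,\qquad Z_k(y)\ge\frac1{2\kappa}\Big(\frac12-\frac14-\frac18\Big)=\frac1{16\kappa}.
\]
Therefore $V_k(y)+\mu_k(y)\le\kappa^2+64\kappa+(1-\frac1{16\kappa})M$. Taking the supremum over $k$ and $y$ yields
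\[
M\le M_0:=16\kappa(\kappa^2+64\kappa).
\]

\smallskip\noindent
\emph{Step 2: the embedding.} Let $I_j:=\int|P_{r_j}h|^2/(M_0+V_j)$. For positive $\rho$, the Cauchy--Schwarz inequality gives $|\Pi_jm|^2/\Pi_j\rho\le\Pi_j(|m|^2/\rho)$. Also, $\Pi_j$ preserves integrals. Since $V_j+\mu_j\le M_0$, it follows that
\[
I_{j+1}\le\int\frac{|P_{r_j}h|^2}{M_0+V_j+\mu_j}\le I_j-\frac1{4M_0^2}\int\mu_j|P_{r_j}h|^2 .
\]
Summing in $j$ gives $\sum_{j=j_0}^{j_1}\int\mu_j|P_{r_j}h|^2\le4M_0^2I_{j_0}\le4M_0\|h\|_2^2$. \qed

\subsection{Proof of Theorem \ref{quad}}
Since $Q_r$ vanishes on $\ker T$, (F1) allows us to take $h\in\cR$. Fix $a\in[1,2]$ and $r_j=2^ja$. Let $\theta_j(y)$ be the non-negative Hermitian matrix defined by
\[
|\theta_j(y)m|=\|(\gamma_{r_j}-\gamma_{-r_j})m\|_{y,r_j},\qquad m\in\C^{1+d}.
\]
It is continuous in $y$, and uniformly bounded by \eqref{gam}. Lemma \ref{taylor} $(i)$, the triangle inequality and \eqref{err} give
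\begin{equation}\label{equiv}
\sum_j\Big(c_0\|Q_{r_j}h\|_2-\|\theta_jP_{r_j}h\|_2\Big)^2\lesssim\|h\|_2^2,\qquad h\in\cR .
\end{equation}

We verify \eqref{test}. Given $k$, $y$ and $w$, choose a linear function $\ell$ of $z-y$ with $D\ell=w$ and $|\ell(z)|\le|z-y|$, namely
\[
\ell(z)=\big(-w_{||}\cdot(z-y),\ w_\perp(z_1-y_1),0,\dots,0\big).
\]
Let $\eta$ be a standard cut-off, equal to $1$ for $|z-y|\le Lr_k$ and to $0$ for $|z-y|\ge2Lr_k$. Put $g=D(\eta\ell)$. Then $g=w$ on the smaller ball, and $|g|\le c(d)$ whatever the value of $L$. So we can fix $L=L(d)$ such that $|P_{r_k}g(y)-w|\le1/4$.

For a small $\varepsilon>0$, let $b:=R_{\varepsilon r_k}g$. Then
\[
\|b\|_2\lesssim\|g\|_2\lesssim r_k^{d/2},\qquad b-g=-i\varepsilon r_kDBb ,
\]
and in particular $b\in\cR$. Moving $D$ onto the Gaussian kernel, we find
\[
|P_{r_k}(b-g)(y)|\lesssim\varepsilon r_k^{-d/2}\|b\|_2\lesssim\varepsilon .
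\]
Fix $\varepsilon=\varepsilon(d,\Lambda_1)$ so that the left side is at most $1/4$. Finally,
\[
\|Q_{r_j}b\|_2\lesssim r_j\|Tb\|_2\lesssim\varepsilon^{-1}2^{j-k}r_k^{d/2},
\]
and \eqref{equiv}, applied to $b$, gives $\sum_{j<k}\|\theta_jP_{r_j}b\|_2^2\lesssim r_k^d$. This proves \eqref{test} with $\kappa=\kappa(d,\Lambda_1)$.

Theorem \ref{tb} and \eqref{equiv} now give $\sum_j\|Q_{2^ja}h\|_2^2\lesssim\|h\|_2^2$. Integrating over $[1,2]$ with respect to $da/a$ proves the estimate for $T$. The adjoint $T^*=B^*(DB^*)(B^*)^{-1}$ is similar to $DB^*$, and $B^*$ also satisfies \eqref{accr}. \qed

\section{Proof of Theorem \ref{main}}\label{pf}

By time reversal it suffices to treat $\cS_\lambda=\cS^{\cH}_\lambda$. Implicit constants now depend only on $n$ and $\Lambda$. Put
\[
u(\lambda):=\cS_\lambda f,\qquad\mathbb Gu:=(\partial_\lambda u,\ \nabla_{||}u,\ H_tD^t_{1/2}u).
\]
We shall prove that
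\begin{equation}\label{goal}
\sup_{\lambda>0}\|\mathbb Gu(\lambda)\|_2+|||\lambda\partial_\lambda\mathbb Gu|||+\|\tilde N_*(\mathbb Gu)\|_2\lesssim\|f\|_2 .
\end{equation}
By \eqref{Dnorm}, this contains \eqref{apriori} and \eqref{bounds} $(ii)$--$(iv)$. It also shows that $\nabla\partial_\lambda u$ is locally square integrable, so that $\partial_\lambda u$ is a weak solution in $\R^{n+2}_+$. Then \eqref{moser} gives $N_*(\partial_\lambda u)\le c\tilde N_*(\partial_\lambda u)$, and \eqref{bounds} $(i)$ follows.

In this section a hat denotes the unitary Fourier transform in one variable. We may assume that $\hat f(x,\tau)$ belongs to $C_0^\infty(\R^n\times\{\pm\tau>0\})$ for one choice of sign. Indeed, sums of two such functions are dense in $L^2$, the two summands are orthogonal, and \eqref{goal} passes to the limit by \eqref{sup}. The sign is fixed from now on.

\subsection{Reduction to an elliptic equation}
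Let $\vartheta=1/(2\Lambda^2)$. By \eqref{ell}, the $(n+2)\times(n+2)$ matrix
\[
\mathbb A:=e^{\mp i\vartheta}\begin{pmatrix}A&0\\0&\pm i\end{pmatrix}
\]
is elliptic, with constants depending only on $\Lambda$. For the same reason, the form of $e^{\mp i\vartheta}(\cL+\varepsilon+i\tau)$ is coercive on $H^1(\R^{n+1})$, uniformly for $\varepsilon\ge0$ and $\tau$ in the support of $\hat f$. With $\delta$ the Dirac mass at $\lambda=0$, we claim that
\begin{equation}\label{lap}
\hat u(\cdot,\tau)=(\cL+i\tau)^{-1}\big(\hat f(\cdot,\tau)\otimes\delta\big).
\end{equation}
To see this, multiply the kernel of $\cS_\lambda$ by $e^{-\varepsilon(t-t')}$. The identity with $\varepsilon+i\tau$ in place of $i\tau$ is then the Laplace transform formula for the resolvent of $\cL$ on $H^{-1}(\R^{n+1})$. As $\varepsilon\to0$, the potentials converge pointwise for $\lambda\ne0$, by \eqref{gauss} and dominated convergence. The right-hand sides converge in $L^2(d\tau;H^1)$, by uniform coercivity. This proves \eqref{lap}.

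For a function $v(t)$ with spectrum in $\pm\tau\ge0$, define a function $Jv(s)$ by
\[
\widehat{Jv}(\sigma):=(2\sigma)^{1/2}\,\hat v(\pm\sigma^2)\quad(\sigma>0),\qquad\widehat{Jv}(\sigma):=0\quad(\sigma\le0).
\]
Then $J$ is an $L^2$ isometry onto the functions with spectrum in $\sigma\ge0$. It commutes with all operations in $x$ and $\lambda$, and
\begin{equation}\label{J}
J\partial_t=\mp i\partial_s^2J,\qquad JH_tD^t_{1/2}=\pm\partial_sJ,\qquad Je^{-\lambda^2|\partial_t|}=e^{\lambda^2\partial_s^2}J .
\end{equation}
By \eqref{lap}, the function $U:=Ju$ belongs to $H^1(\R^{n+2})$ and solves the elliptic equation
\begin{equation}\label{elliptic}
-\dv\mathbb A\nabla U=g\otimes\delta,\qquad g:=e^{\mp i\vartheta}Jf,\qquad\|g\|_2=\|f\|_2 .
\end{equation}

\subsection{The first order system}
Let $d=n+1$ and $y=(x,s)\in\R^d$. Order the components so that $\nabla U=(\partial_\lambda U,\nabla_yU)$. For $\zeta\in\C^{1+d}$, define $B=B(x)$ by
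\[
m=\big((\mathbb A\zeta)_\perp,\zeta_{||}\big),\qquad Bm=\big(\zeta_\perp,(\mathbb A\zeta)_{||}\big).
\]
By ellipticity the map $\zeta\mapsto m$ is invertible, with $|m|\approx|\zeta|$. Also $\re(Bm\cdot\bar m)=\re(\mathbb A\zeta\cdot\bar\zeta)$, so \eqref{accr} holds.

Let $F:=((\mathbb A\nabla U)_\perp,\nabla_yU)$ and $h:=(-g,0)$. Equation \eqref{elliptic} and the identity $\partial_\lambda\nabla_yU=\nabla_y\partial_\lambda U$ say that
\begin{equation}\label{ode}
\partial_\lambda F+DBF=h\otimes\delta .
\end{equation}
This equation has at most one solution in $L^2(\R^{1+d})$. Indeed, take the Fourier transform in $\lambda$, and recall from (F1) that $i\xi+T$ is injective for real $\xi\ne0$.

The $s$-spectrum of $g$ stays away from $0$, so $g$ is the $s$-derivative of an $H^1$ function. Thus $h$ lies in the range of $D$, which is the range of $T$. Let $\chi^\pm$ be the indicator functions of the right and left half-planes, and let
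\[
\psi_\lambda(z):=e^{-\lambda z}\chi^+(z)\quad(\lambda>0),\qquad\psi_\lambda(z):=-e^{-\lambda z}\chi^-(z)\quad(\lambda<0).
\]
By Theorem \ref{quad}, the function $\psi_\lambda(T)h$ is bounded in $L^2(\R^d)$ and solves the homogeneous equation for $\lambda\ne0$. Its jump at $\lambda=0$ is $\chi^+(T)h+\chi^-(T)h=h$. Since $h$ lies in the range of $T$, its norm is $O(1/|\lambda|)$. It is therefore a square integrable solution of \eqref{ode}, and
\[
F(\lambda)=\psi_\lambda(T)h .
\]
As $U$ is continuous in $\lambda$ with values in $L^2$, this holds on every slice $\lambda>0$.

Put $h^+:=\chi^+(T)h=F(0+)\in\cR$. Apply (F2) to $\psi_\lambda$, to $ze^{-z}\chi^+(z)$, and to $(e^{-z}-(1+iz)^{-1})\chi^+(z)$. This gives
\[
\sup_{\lambda>0}\|F(\lambda)\|_2+|||\lambda\partial_\lambda F|||+|||F(\lambda)-R_\lambda h^+|||\lesssim\|f\|_2 .
\]
Combining the last bound with Lemma \ref{taylor} $(ii)$ and \eqref{err}, we obtain
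\begin{equation}\label{approx}
|||F(\lambda)-\gamma_\lambda P_\lambda h^+|||\lesssim\|f\|_2 .
\end{equation}

\subsection{Return to the parabolic variables}
By \eqref{J},
\[
J\mathbb Gu=(\partial_\lambda U,\nabla_xU,\pm\partial_sU)=\beta F
\]
for a bounded matrix $\beta=\beta(x)$. Since $J$ is an isometry, the first two terms in \eqref{goal} are bounded by $c\|f\|_2$.

It remains to estimate $\tilde N_*(\mathbb Gu)$. The matrix $B$ does not depend on $s$, so $R_\lambda$ commutes with translations in $s$. Hence $\gamma_\lambda$ \emph{is a function of $x$ alone}, and multiplication by it commutes with $J$. Like each $F(\lambda)$, the limit $h^+$ has $s$-spectrum in $\sigma\ge0$. So $h^+=Jp$ for some $p$ with $\|p\|_2\lesssim\|f\|_2$. Now \eqref{J} turns \eqref{approx} into
\begin{equation}\label{decomp}
\mathbb Gu(\lambda)=\beta\gamma_\lambda\,e^{\lambda^2\Delta_x}e^{-\lambda^2|\partial_t|}p+E(\lambda),\qquad|||E|||\lesssim\|f\|_2 .
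\end{equation}

Consider a Whitney region $W_\lambda(x,t)$ with $\|(x-x_0,t-t_0)\|<\lambda$, and a height $\lambda'\in(\lambda/2,3\lambda/2)$. The operator $e^{\lambda'^2\Delta_x}e^{-\lambda'^2|\partial_t|}$ is convolution with a Gaussian in $x$ of width $\lambda'$ and a Poisson kernel in $t$ of width $\lambda'^2$. On $Q_\lambda(x,t)$ its action on $p$ is therefore bounded by $cM^xM^tp(x_0,t_0)$, where $M^x$ and $M^t$ are the Hardy--Littlewood maximal operators in $x$ and in $t$. By \eqref{gam}, the mean of $|\gamma_{\lambda'}|^2$ over $Q_\lambda(x,t)$ is $\lesssim1$. Finally, $W_\lambda(x,t)$ lies in a cone $\Gamma(x_0,t_0)$ with vertex $(x_0,t_0)$ and fixed larger aperture. Thus
\[
\tilde N_*(\mathbb Gu)(x_0,t_0)^2\lesssim M^xM^tp(x_0,t_0)^2+\iiint_{\Gamma(x_0,t_0)}|E|^2\,\frac{dx\,dt\,d\lambda}{\lambda^{n+3}} .
\]
Integrate in $(x_0,t_0)$. The maximal theorem and Fubini's theorem give
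\[
\|\tilde N_*(\mathbb Gu)\|_2\lesssim\|p\|_2+|||E|||\lesssim\|f\|_2 .
\]
This proves \eqref{goal}, and with it Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{real} and Theorem \ref{poisson}}\label{last}

For real $A$ the De Giorgi--Moser--Nash constants depend only on $n$ and $\Lambda$. So Theorem \ref{real} is a special case of Theorem \ref{main}.

\subsection{Proof of Theorem \ref{poisson}}
All functions here are real. Let $f\in C_0^\infty(\R^{n+1})$, and let $u$ be the integral of $f$ against parabolic measure. This is the usual variational solution: it vanishes for large negative $t$, belongs to $L^2_{\rm loc}(\R_t;H^1(\R^{n+1}_+))$, and has trace $f$. We claim that
\begin{equation}\label{slab}
\int_0^r\|u(\lambda)\|_2^2\,d\lambda\lesssim r\|f\|_2^2,\qquad r>0 .
\end{equation}
Given this, \eqref{moser} yields $|u(x,t,\lambda)|^2\lesssim\lambda^{-n-2}\|f\|_2^2$, and the theorem follows from the Riesz representation theorem in $L^2$.

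To prove \eqref{slab}, let $g\in C_0^\infty(\R^{n+2}_+)$ be supported in $\lambda<r$. Work on a bounded time interval whose interior contains the time supports of $f$ and $g$. Write $\|\cdot\|$ for the space-time $L^2$ norm, $\|\cdot\|_h$ for its restriction to $0<\lambda<h$, and $\mathfrak a(v,v')=\iint A\nabla v\cdot\nabla v'$.

Let $w$ solve $-\partial_tw+\cL w=g$, with $w=0$ on $\lambda=0$ and at the final time. Multiply this equation by $\cL w$ and by $w$. Symmetry of $A$ and the inequality $\|w\|_r\le r\|\partial_\lambda w\|_r$ give
\[
\|\cL w\|\le\|g\|,\qquad\|\nabla w\|\lesssim r\|g\| .
\]
Extend $w$ by zero to $\lambda<0$, and put $w^h(\lambda)=w(\lambda-h)$ for $h>0$. By \eqref{indep}, $\mathfrak a(w^h,w^h)=\mathfrak a(w,w)$. Since $w^h=0$ for $\lambda<h$, we get
\begin{equation}\label{rellich}
\begin{aligned}
\|\nabla w\|_h^2\lesssim\mathfrak a(w-w^h,w-w^h)&=2\iint(\cL w)(w-w^h)\\
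&\le2h\|\cL w\|\|\partial_\lambda w\|\lesssim hr\|g\|^2 .
\end{aligned}
\end{equation}
Let $\eta=\min(\lambda/h,1)$, with $h$ so small that $\eta=1$ on the support of $g$. Test the equation for $w$ with $\eta u$ and the equation for $u$ with $\eta w$, and subtract. The time derivatives cancel, and
\begin{align*}
\Big|\iint ug\Big|&=\Big|\iint(uA\nabla w-wA\nabla u)\cdot\nabla\eta\Big|\\
&\lesssim\big(h^{-1}\|u\|_h+\|\nabla u\|_h\big)\|\nabla w\|_h ,
\end{align*}
where we used $\|w\|_h\le h\|\partial_\lambda w\|_h$. As $h\to0$, we have $h^{-1/2}\|u\|_h\to\|f\|_2$ and $\|\nabla u\|_h\to0$. So \eqref{rellich} gives $|\iint ug|\lesssim r^{1/2}\|f\|_2\|g\|$, and \eqref{slab} follows by duality. \qed

\begin{thebibliography}{AHLMT}

\bibitem[Ag]{Ag} S. Agmon, \emph{On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems}, Comm. Pure Appl. Math. 15 (1962), 119--147.

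\bibitem[ADM]{ADM} D. Albrecht, X. Duong, A. McIntosh, \emph{Operator theory and harmonic analysis}, Proc. Centre Math. Appl. Austral. Nat. Univ. 34 (1996), 77--136.

\bibitem[AAAHK]{AAAHK} M. Alfonseca, P. Auscher, A. Axelsson, S. Hofmann, S. Kim, \emph{Analyticity of layer potentials and $L^2$ solvability of boundary value problems for divergence form elliptic equations with complex $L^\infty$ coefficients}, Adv. Math. 226 (2011), 4533--4606.

\bibitem[AAM1]{AAM1} P. Auscher, A. Axelsson, A. McIntosh, \emph{Solvability of elliptic systems with square integrable boundary data}, Ark. Mat. 48 (2010), 253--287.

\bibitem[AAM2]{AAM2} P. Auscher, A. Axelsson, A. McIntosh, \emph{On a quadratic estimate related to the Kato conjecture and boundary value problems}, Contemp. Math. 505 (2010), 105--129; arXiv:0810.3071.

\bibitem[AEN]{AEN} P. Auscher, M. Egert, K. Nystr\"om, \emph{$L^2$ well-posedness of boundary value problems for parabolic systems with measurable coefficients}, J. Eur. Math. Soc. 22 (2020), 2943--3058; arXiv:1607.06246.

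\bibitem[AHLMT]{AHLMT} P. Auscher, S. Hofmann, M. Lacey, A. McIntosh, P. Tchamitchian, \emph{The solution of the Kato square root problem for second order elliptic operators on $\R^n$}, Ann. of Math. 156 (2002), 633--654.

\bibitem[AT]{AT} P. Auscher, P. Tchamitchian, \emph{Square root problem for divergence operators and related topics}, Ast\'erisque 249 (1998).

\bibitem[AKM]{AKM} A. Axelsson, S. Keith, A. McIntosh, \emph{Quadratic estimates and functional calculi of perturbed Dirac operators}, Invent. Math. 163 (2006), 455--497.

\bibitem[CNS]{CNS} A. J. Castro, K. Nystr\"om, O. Sande, \emph{Boundedness of single layer potentials associated to divergence form parabolic equations with complex coefficients}, arXiv:1511.03600.

\bibitem[CRS]{CRS} A. J. Castro, S. Rodr\'iguez-L\'opez, W. Staubach, \emph{$L^2$-solvability of the Dirichlet, Neumann and regularity problems for parabolic equations with time-independent H\"older-continuous coefficients}, Trans. Amer. Math. Soc. 370 (2018), 265--319.

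\bibitem[Do]{Do} J. R. Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. 95 (1985), 21--31.

\bibitem[HLM]{HLM} S. Hofmann, M. Lacey, A. McIntosh, \emph{The solution of the Kato problem for divergence form elliptic operators with Gaussian heat kernel bounds}, Ann. of Math. 156 (2002), 623--631.

\bibitem[JK]{JK} D. Jerison, C. Kenig, \emph{The Dirichlet problem in non-smooth domains}, Ann. of Math. 113 (1981), 367--382.

\bibitem[Ka]{Ka} S. Kaplan, \emph{Abstract boundary value problems for linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa 20 (1966), 395--419.

\bibitem[Mc]{Mc} A. McIntosh, \emph{Operators which have an $H_\infty$ functional calculus}, Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986), 210--231.

\bibitem[Mo]{Mo} J. Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. 17 (1964), 101--134.

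\bibitem[NT]{NT} F. Nazarov, S. Treil, \emph{The hunt for a Bellman function}, St. Petersburg Math. J. 8 (1997), 721--824.

\bibitem[N]{N} K. Nystr\"om, \emph{Square function estimates and the Kato problem for second order parabolic operators in $\R^{n+1}$}, Adv. Math. 293 (2016), 1--36.

\bibitem[O]{O} E. M. Ouhabaz, \emph{The square root of a parabolic operator}, arXiv:2006.10326.

\bibitem[PV]{PV} S. Petermichl, A. Volberg, \emph{Heating of the Ahlfors--Beurling operator: weakly quasiregular maps on the plane are quasiregular}, Duke Math. J. 112 (2002), 281--305.

\bibitem[R]{R} A. Ros\'en, \emph{Layer potentials beyond singular integral operators}, Publ. Mat. 57 (2013), 429--454.

\bibitem[Sa]{Sa} G. Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. 152 (1998), 176--201.

\end{thebibliography}
\end{document}
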